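\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{figure}{section}
\numberwithin{table}{section}

\title{\textbf{Flipturning Polygons, Unwound}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A \emph{flipturn} replaces a pocket of a simple polygon with its reflection through the midpoint of its lid. Aichholzer et al.\ proved that an $n$-gon admits at most $n^2-4n+1$ consecutive flipturns, or $n-5$ if it is orthogonal, and that the resulting convex polygon, including its position, does not depend on which flipturns are chosen. We give a short proof of these statements by recording edge directions as real numbers instead of angles modulo $2\pi$. The length bounds follow by counting sign changes. The final position is a single sum over the edges, which can be evaluated in linear time without decomposing the polygon. Our argument also lowers the general bound to $n(n-2)/4$, which proves Joss and Shannon's conjecture that $n^2/4$ flipturns suffice.
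\end{abstract}

\section{Introduction}

Simulations of ring polymers often sample self-avoiding polygons by repeatedly moving one piece of a polygon while holding the rest still \cite{ms}. To show that such moves connect all configurations, it is natural to ask whether they can make every polygon convex. This paper concerns one such move. A \emph{pocket} of a simple polygon is a stretch of its boundary that leaves the boundary of the convex hull and then returns, and the segment between its ends is its \emph{lid}. A \emph{flipturn} reflects a pocket through the midpoint of its lid, so that the same edge vectors are traversed in the opposite order; see Figure~\ref{fig}. How long can a sequence of flipturns last, and where does it end?

\begin{figure}[htb]
\centering\small
\begin{tikzpicture}
\draw (3,0) -- node[right]{$e_{k+1}$} (3.7,1.7) -- (-0.7,1.7) -- node[left]{$e_0$} (0,0);
\draw[dashed] (0,0) node[below left]{$v_0$} -- (3,0) node[below right]{$v_k$};
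\draw[very thick] (0,0) -- node[right]{$e_1$} (0.6,1) -- (2.4,0.5) -- node[above]{$e_k$} (3,0);
\draw[->] (4.8,0.6) -- (5.6,0.6);
\begin{scope}[xshift=7cm]
\draw (3,0) -- node[right]{$e_{k+1}$} (3.7,1.7) -- (-0.7,1.7) -- node[left]{$e_0$} (0,0);
\draw[dashed] (0,0) -- (3,0);
\draw[very thick] (0,0) -- node[below left]{$e_k$} (0.6,-0.5) -- (2.4,-1) -- node[right]{$e_1$} (3,0);
\end{scope}
\end{tikzpicture}
\caption{Flipturning the pocket $e_1,\dots,e_k$.}
\label{fig}
\end{figure}

\subsection{Previous and Related Results}

In work from 1973 reported by Gr\"unbaum \cite{g}, Joss and Shannon showed that at most $(n-1)!$ flipturns convexify a simple $n$-gon, and they conjectured the bound $n^2/4$. Gr\"unbaum and Zaks \cite{gz} extended finiteness to polygons that need not be simple. Biedl \cite{b} constructed polygons that admit $(n-2)^2/4$ flipturns. Ahn et al.\ \cite{ahn} obtained the upper bound $n(n-3)/2$ from a potential called the \emph{total discrete angle}, for a \emph{modified} flipturn designed to avoid trouble with collinear edges.

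The closest work to ours is that of Aichholzer et al.\ \cite{a}, who treat \emph{standard} and \emph{extended} flipturns with all their degeneracies. They bound the length of every sequence by $n-5$ for orthogonal polygons, by $ns-\lfloor(n+5s)/2\rfloor-1$ for polygons with $s$ edge slopes, and by $n^2-4n+1$ in general \cite[Theorems 3.6 and 4.3, Corollary 4.6]{a}. Their proofs track \emph{brackets}, edges whose two ends turn the same way, through thirteen orthogonal and twenty-seven general configurations, and combine this count with the discrete angle.

They also prove that the position of the final polygon is independent of the sequence and can be found in $O(n)$ time \cite[Theorem 6.2]{a}. For this they cut the exterior of the polygon into trapezoids and establish an invariant by an induction with eight cases. They evaluate the invariant using Chazelle's triangulation algorithm \cite{c} or a randomized substitute. We know of no later simplification of these proofs, and of no earlier proof of the conjecture of Joss and Shannon.

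\subsection{New Results}

We prove the length and position theorems of Aichholzer et al.\ in the following stronger form. It holds for standard, extended, and modified flipturns, in any mixture and with no assumption of general position.

\begin{theorem}\label{main}
Let $P$ be a nonconvex simple $n$-gon with $s$ distinct edge slopes.
\begin{enumerate}
\item[\textup{(a)}] Every flipturn sequence for $P$ has length at most $ns-n-2s-1$, which is $n-5$ if $P$ is orthogonal.
\item[\textup{(b)}] Every flipturn sequence for $P$ has length at most $n(n-2)/4$, and at most $1$ if $n=4$.
\item[\textup{(c)}] All convexifying sequences end with the same polygon in the same position. The position can be computed in $O(n)$ time, and the whole polygon in $O(n\log n)$ time.
\end{enumerate}
\end{theorem}

Table~\ref{tab} compares the bounds. Ours imply the earlier ones because $s\le n$, and because $n(n-2)/4\le n^2-4n+1$ for $n\ge5$.

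\begin{table}[htb]
\centering\small
\begin{tabular}{c|ccc}
 & orthogonal & $s$ slopes & arbitrary\\ \hline
Aichholzer et al.\ \cite{a} & $n-5$ & $ns-\lfloor(n+5s)/2\rfloor-1$ & $n^2-4n+1$\\
this paper & $n-5$ & $ns-n-2s-1$ & $n(n-2)/4$
\end{tabular}
\caption{Upper bounds on the number of consecutive flipturns.}
\label{tab}
\end{table}

Section~\ref{degen} contains the geometry: edge directions can be unwound into real numbers that flipturns merely permute. Sections~\ref{ortho} and~\ref{general} deduce parts (a) and (b) by counting sign changes. Section~\ref{place}, which can be read directly after Section~\ref{degen}, proves part (c) with an explicit formula. We use no earlier results about flipturns. The separate results of \cite{a} on well-chosen flipturns, lattice polygons, lower bounds, data structures, and NP-hardness are not treated here.

\section{The Unimportance of Being Degenerate}
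\label{degen}

Let $P$ be a simple polygon with vertices $v_i$ in counterclockwise order, indexed by all integers so that $v_{i+n}=v_i$, and with edge vectors $e_i=v_i-v_{i-1}$. We allow straight vertices and never merge edges, so $n$ does not change.

One definition covers every kind of flipturn. Suppose $v_0$ and $v_k$, where $0<k<n$, lie on the same edge of the convex hull, in this order counterclockwise along that edge. We call the chain $e_1,\dots,e_k$ a \emph{pocket} with \emph{lid} $v_0v_k$, provided it is not just the segment $v_0v_k$. In particular $k\ge2$. Any vertex may play the role of $v_0$. A standard pocket touches its lid only at its ends, an extended pocket has a whole hull edge as its lid, and a modified pocket is a standard pocket together with the next edge if that edge is collinear with the lid. A nonconvex polygon has pockets of all three kinds.

By the Jordan curve theorem, $P$ visits the points it shares with the boundary of its hull in counterclockwise order. Thus a pocket meets the line $\ell$ through its lid only within the lid, and the rest of $P$ meets the lid only at its ends. Replacing the pocket by its lid therefore gives a simple polygon. So does flipturning the pocket, which moves it to the other side of $\ell$.

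Now give each edge $e_i$ a real \emph{heading} $\theta_i$, so that $e_i$ has direction $(\cos\theta_i,\sin\theta_i)$ and $|\theta_{i+1}-\theta_i|<\pi$ for all $i$. The headings are unique up to adding one multiple of $2\pi$ to all of them. The difference $\theta_{i+1}-\theta_i$ is the signed exterior angle at $v_i$, so $P$ is convex exactly when its headings are nondecreasing. The exterior angles of a counterclockwise simple polygon sum to $2\pi$, so
\begin{equation}\label{turn}
\theta_{i+n}=\theta_i+2\pi.
\end{equation}

\begin{lemma}\label{lid}
For every pocket $e_1,\dots,e_k$ there is a real number $\lambda$ such that the following hold.
\begin{enumerate}
\item[\textup{(a)}] $\theta_0,\theta_k\in(\lambda-\pi,\lambda]$ and $\theta_1,\theta_{k+1}\in[\lambda,\lambda+\pi)$.
\item[\textup{(b)}] Starting from either end of the lid, the first heading different from $\lambda$ is larger than $\lambda$ if we walk forward along $P$, and smaller if we walk backward.
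\end{enumerate}
\end{lemma}

\begin{proof}
Rotate the plane so that the lid points east and $P$ lies on or above $\ell$. Let $Q$ be the counterclockwise simple polygon obtained by replacing the pocket with its lid. Choose headings for $Q$ so that the edges following the lid keep their headings $\theta_{k+1},\dots,\theta_n$, and let $\lambda$ be the heading of the lid. By \eqref{turn} for $Q$ and for $P$, the heading just before the lid is $\theta_n-2\pi=\theta_0$. Hence $\theta_0$ and $\theta_{k+1}$ both lie in $J=(\lambda-\pi,\lambda+\pi)$.

Since $P$ never goes below $\ell$, an edge with heading in $J$ has heading at least $\lambda$ if it starts on $\ell$, and at most $\lambda$ if it ends on $\ell$. This gives $\theta_0\le\lambda\le\theta_{k+1}$. The interior angles of $P$ at $v_0$ and $v_k$ are at most $\pi$, so $\theta_1\in[\theta_0,\theta_0+\pi)\subset J$ and $\theta_k\in(\theta_{k+1}-\pi,\theta_{k+1}]\subset J$. The same observation now gives $\theta_k\le\lambda\le\theta_1$, proving (a). It also proves (b), because the walk stays on $\ell$ while the heading is $\lambda$, and the first different heading lies in $J$.
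\end{proof}

\begin{lemma}\label{reverse}
Edges keep their headings under flipturns. That is, headings for the flipturned polygon are obtained by reversing the block $\theta_1,\dots,\theta_k$ and the corresponding block in every other period.
\end{lemma}

\begin{proof}
The rearranged numbers describe the correct edge directions. Up to periodicity, the only new consecutive pairs are $(\theta_0,\theta_k)$ and $(\theta_1,\theta_{k+1})$, and the numbers in each pair differ by less than $\pi$ by Lemma~\ref{lid}(a).
\end{proof}

The new headings still satisfy \eqref{turn}, so the new polygon is again counterclockwise.

\section{Flipturn Sequences for Polygons with Few Slopes}
\label{ortho}

Fix a real number $x$. Go through the headings in order, writing $+$ for each heading above $x$, writing $-$ for each heading below $x$, and skipping those equal to $x$. By \eqref{turn}, the resulting sequence begins with infinitely many minus signs and ends with infinitely many plus signs. Let $c(x)$ be its number of sign changes. Then $1\le c(x)<\infty$ and $c(x+2\pi)=c(x)$, so we may regard $x$ as a point on the circle of directions.

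The \emph{arc} of $v_i$ is the image on this circle of the interval between $\theta_i$ and $\theta_{i+1}$. There are $n$ arcs, each shorter than $\pi$. If $x$ is not a heading, then $c(x)$ is the number of arcs containing $x$.

\begin{lemma}\label{signs}
A flipturn does not increase $c(x)$ for any $x$. Moreover, there are two edges, with headings $\alpha\le\beta$, such that it decreases $c(x)$ by at least two whenever $\alpha<x<\beta$ or $\alpha=x=\beta$.
\end{lemma}

\begin{proof}
Neither the pocket nor the rest of $P$ is straight, so each block in Lemma~\ref{reverse} contains a sign, and consecutive blocks are separated by a sign. We may therefore treat the blocks separately, and by periodicity it suffices to examine $\theta_1,\dots,\theta_k$ for every $x$. Its reversal acts on the signs as
\[
\cdots A\,[\,B\cdots C\,]\,D\cdots\quad\longmapsto\quad\cdots A\,[\,C\cdots B\,]\,D\cdots,
\]
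so the adjacent pairs $AB$ and $CD$ are replaced by $AC$ and $BD$.

If $x<\lambda$, then $B=D=+$ by Lemma~\ref{lid}(a). Thus $BD$ is not a sign change, and if $AC$ is one, then so was $AB$ or $CD$. If $x>\lambda$, then $A=C=-$, and the argument is symmetric.

Let $\alpha=\max(\theta_0,\theta_k)$ and $\beta=\min(\theta_1,\theta_{k+1})$. These belong to different edges, and $\alpha\le\lambda\le\beta$. If $\alpha<x<\beta$ or $x=\lambda$, then $A=C=-$ and $B=D=+$, by Lemma~\ref{lid}(b) in the second case. Two sign changes disappear.
\end{proof}

To bound the number of flipturns, we sum $c$ over enough \emph{test angles} to detect every flipturn.\footnote{This builds on the earlier potentials. Summing $c$ over one angle in each gap between edge directions gives the total discrete angle of Ahn et al.\ \cite{ahn}. Testing at the edge directions themselves does the job of the brackets in \cite{a}.}

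\begin{theorem}\label{slopes}
A nonconvex simple $n$-gon with $s$ edge slopes admits at most $ns-n-2s-1$ consecutive flipturns. In particular, a nonconvex orthogonal $n$-gon admits at most $n-5$.
\end{theorem}

\begin{proof}
The $2s$ directions parallel to edges cut the circle into $2s$ gaps. Let $\Phi$ be the sum of $c$ over these directions and the midpoints of the gaps. We always have $\Phi\ge4s$, and by Lemma~\ref{signs} each flipturn lowers $\Phi$ by at least two. It suffices to show that initially $\Phi\le2n(s-1)-2$.

An arc covers at most $s-1$ gaps, so the midpoints contribute at most $n(s-1)$. Increasing $x$ from one of the $2s$ directions to the next midpoint only inserts minus signs in place of skipped headings, which cannot lower $c(x)$. Since the polygon is not convex, some run of equal headings has larger headings on both sides, and at that value the insertion raises $c(x)$ by at least two. Hence the $2s$ directions contribute at most $n(s-1)-2$.
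\end{proof}

\section{Flipturn Sequences for Arbitrary Polygons}
\label{general}

When there are many slopes, it is better to use just one test angle per edge.

\begin{theorem}\label{quad}
A simple $n$-gon admits at most $n(n-2)/4$ consecutive flipturns. A quadrilateral admits at most one.
\end{theorem}

\begin{proof}
Sort the headings, keeping repetitions, as $\cdots\le\sigma_0\le\sigma_1\le\cdots$. Then $\sigma_{j+n}=\sigma_j+2\pi$, and flipturns do not change this list. Put
\[
x_j=\frac{\sigma_j+\sigma_{j+1}}2\qquad\text{and}\qquad\Phi=\sum_{j=1}^n c(x_j).
\]
Some $x_j$ lies strictly between any two unequal headings, and any repeated heading is itself an $x_j$. By Lemma~\ref{signs}, each flipturn lowers $\Phi$ by at least two. Since $\Phi\ge n$ throughout, the number of flipturns is at most $M/2$, where $M$ is the initial value of $\Phi-n$.

To bound $M$ we need only the numbers $\theta_i$, not the polygon. Perturb them slightly, preserving \eqref{turn} and $|\theta_{i+1}-\theta_i|<\pi$, so that they become distinct. The test angles also move only slightly, so every existing sign survives. New signs may be inserted, but this cannot decrease $\Phi$. We may thus assume that the headings give $n$ distinct \emph{points} on the circle, with one test angle in each gap. An arc with $m$ points in its interior contains $m+1$ test angles. Therefore $M$ counts the pairs consisting of an arc and a point in its interior.

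For each unordered pair of arcs, count the endpoints of either arc that are interior to the other. Each point is an endpoint of exactly two arcs, so these counts add up to $2M$. Two arcs shorter than $\pi$ cannot cover the circle, so we can view them as intervals on a line, where the leftmost and rightmost endpoints are interior to neither. Thus every pair contributes at most two, and each of the $n$ pairs that share an endpoint contributes at most one. We conclude that
\[
2M\le2\binom n2-n=n(n-2).
\]

Finally, a nonconvex quadrilateral turns strictly left at three consecutive vertices, so two of its pairs of arcs with a shared endpoint contribute nothing. Then $2M\le6$, and so $M/2<2$.
\end{proof}

This bound exceeds Biedl's lower bound of $(n-2)^2/4$ \cite{b} by only $(n-2)/2$. What is the exact maximum?

\section{Order Still Doesn't Matter}
\label{place}

Flipturns only permute edge vectors, so, as noted in \cite{a}, sorting those vectors by direction gives the final polygon up to translation. It remains to locate one vertex. Define the \emph{anchor} of $P$ to be the point\footnote{Without the floor, summation by parts turns this expression into $\frac1{2\pi}\sum_{i=1}^n(\theta_{i+1}-\theta_i)v_i$. This is Steiner's classical curvature centroid (see \cite{s} for the convex case), which suggested the definition.}
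\[
z(P)=v_0-\sum_{i=1}^n w_ie_i,\qquad\text{where } w_i=\Bigl\lfloor\frac{\theta_i}{2\pi}\Bigr\rfloor.
\]

\begin{theorem}\label{position}
Every convexifying flipturn sequence for $P$ ends with the polygon that starts at $z(P)$ and follows the edge vectors of $P$ in order of polar angle in $[0,2\pi)$. The point $z(P)$ can be computed in $O(n)$ time, and the final polygon in $O(n\log n)$ time.
\end{theorem}

\begin{proof}
The anchor does not depend on the choice of headings, because $\sum_{i=1}^ne_i=0$. Nor does it depend on the starting vertex: since $w_{n+1}=w_1+1$, starting at $v_1$ instead of $v_0$ changes it by
\[
(v_1-v_0)+w_1e_1-w_{n+1}e_{n+1}=0.
\]

Given a flipturn, start at the first vertex of its pocket. Then $v_0$ does not move, and by Lemma~\ref{reverse} the terms $w_ie_i$ are only permuted. So flipturns preserve the anchor.

In the final convex polygon, start with the first edge whose heading is nonnegative. Then $0\le\theta_1\le\dots\le\theta_n=\theta_0+2\pi<2\pi$. The edges appear in order of polar angle and $w_1=\dots=w_n=0$, so the starting vertex is the anchor. The order among edges of equal angle only affects how a side is subdivided. This proves the first claim.

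To compute the anchor, take $w_1=0$ and walk once around $P$. The value $w_i$ goes up by one at a left turn where the polar angle decreases, goes down by one at a right turn where the polar angle increases, and otherwise stays the same. Each step needs only the signs of the coordinates and the determinant of two consecutive edge vectors. One sort then produces the final polygon.
\end{proof}

This completes the proof of Theorem~\ref{main}. For example, the quadrilateral $(0,0)$, $(1,1)$, $(2,0)$, $(1,3)$ has $(w_1,\dots,w_4)=(0,-1,0,0)$. Its anchor is $v_0+e_2=(1,-1)$, which is where its one flipturn sends the reflex vertex.

\paragraph{Generalized flipturns.}
A footnote in \cite{a} extends the position theorem to half-turns of arbitrary chains that leave the polygon simple. Such a move must also be required to keep the polygon counterclockwise, as turning two sides of a triangle shows. The proof of Theorem~\ref{position} applies unchanged once we verify Lemma~\ref{reverse} for these moves, which we do with Hopf's secant map \cite{h}.

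Parametrize $P$ piecewise linearly by $\gamma$, with $\gamma(i)=v_i$. On the simply connected strip $p<q<p+n$, the vector $\gamma(q)-\gamma(p)$ has a continuous real argument $\varphi(p,q)$. Secants within two consecutive edges stay in a cone of angle less than $\pi$, so we may take $\theta_i=\varphi(i-1,i)$. The difference $\varphi(q,p+n)-\varphi(p,q)$ is a constant odd multiple of $\pi$. Applying this twice and using \eqref{turn} shows that the constant is $\pi$.

Now turn the chain $e_1,\dots,e_k$, and define $\varphi'$ for the new polygon so that $\varphi'=\varphi$ for $k\le p<q\le n$. Then $\varphi'(0,k)=\varphi(k,n)-\pi=\varphi(0,k)$. For $0\le p<q\le k$, the functions $\varphi'(p,q)$ and $\varphi(k-q,k-p)$ are continuous arguments of the same vector. They agree at $(0,k)$, and hence everywhere. Thus $\theta'_i=\theta_{k+1-i}$ for $1\le i\le k$ and $\theta'_i=\theta_i$ for $k<i\le n$, as required.

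\end{document}
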